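\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\vol{\mathrm{vol}}
\def\inj{\mathrm{inj}}
\def\Hess{\mathrm{Hess}}
\def\e{\varepsilon}
\def\LL{\mathcal L}
\def\cA{\mathcal A}

\begin{document}
\title[Sharp asymptotics of Log Sobolev extremals]{Sharp Gaussian asymptotics of Log Sobolev extremals on non-compact manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 35B40, 35J20}
\keywords{Log Sobolev inequality, extremals, Gaussian decay, lower Ricci bounds}

\begin{abstract}
We determine the decay rate of the extremals $v$ of the Log Sobolev functional on a complete non-compact $m$-manifold with $\Ric\geq-(m-1)K$ and positive injectivity radius. If $r$ is the distance from a fixed point, then for large $r$
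\[
\tfrac14r^2-Cr\leq-\ln v^2\leq\tfrac14r^2+(m-1)\sqrt K\,r\ln r+Cr ,
\]
and both coefficients $\frac14$ and $(m-1)\sqrt K$ are optimal. This improves a theorem of Rimoldi and Veronelli, who obtained $v\leq Ce^{-cr^2}$ for some $c>0$ under a two-sided Ricci bound. The first inequality needs no bound on the injectivity radius. If that bound is weakened to volume non-collapsing, the second inequality can fail, but it survives for averages over unit balls, with error $O(r^{1+\e})$. The proof of this last fact rests on cut-off functions which remove a set of almost codimension two and control the integral of the scalar curvature elsewhere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A complete Riemannian manifold $(M^m,g)$ is a gradient shrinking Ricci soliton if, after scaling, $\Ric+\Hess f=\frac12g$ for some function $f$. J. Carrillo and L. Ni, \cite{CNi}, showed that $v=e^{-f/2}$, once normalized, minimizes the Log Sobolev functional
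\[
\LL(v)=\int_M\left(4|\nabla v|^2+Rv^2-v^2\ln v^2\right),\qquad \|v\|_{L^2}=1 .
\]
Here $R$ is the scalar curvature, and $\LL$ is Perelman's $\mathcal W$-entropy at scale one, \cite{P}, up to a constant. The behaviour of these particular extremals at infinity is known precisely. Indeed H.-D. Cao and D. Zhou, \cite{CZ}, proved that $f=\frac14r^2+O(r)$, where $r$ is the distance from a reference point.

Much less is known about extremals on a manifold which is not a soliton. Let $\lambda$ be the best Log Sobolev constant and $\lambda_\infty$ its counterpart at infinity; see Section \ref{Def}. O. Rothaus, \cite{Ro}, settled the existence of extremals in the compact case. Q. S. Zhang, \cite{Z}, proved that on a manifold of bounded geometry with $\lambda<\lambda_\infty$ there is an extremal, and that
\begin{equation}\label{old}
v\leq Ce^{-cr^2}\qquad\text{for some }c>0 .
\end{equation}
M. Rimoldi and G. Veronelli, \cite[Theorem 1.1]{RV}, obtained existence from $\lambda<\lambda_\infty$ and
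\begin{equation}\label{RVhyp}
\Ric\geq-(m-1)K,\qquad \inj_{(M,g)}\geq i_0>0,
\end{equation}
and they recovered \eqref{old} when $\Ric$ is bounded from above as well. Related existence results are in \cite{Ma,DY}. For radial solutions of the Euler--Lagrange equation in $\mathbb R^m$ the exact Gaussian exponent is known; see e.g. \cite[Lemma 2.6]{LSZ}. On general manifolds we know of no result which identifies the constant in \eqref{old} or gives a matching bound from below.

Our main result does both, under \eqref{RVhyp} alone.

\begin{theorem}\label{main}
Let $(M^m,g)$, $m\geq3$, be a connected complete non-compact Riemannian manifold with $\Ric\geq-(m-1)K$ for some $K\geq0$, and with $\lambda>-\infty$. Let $v$ be an extremal of $\LL$ or, more generally, a positive $L^2$ solution of the Euler--Lagrange equation \eqref{EL}. Then there is a constant $C$ such that, on $\{r\geq2\}$,
\begin{equation}\label{lower}
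-\ln v^2\geq\frac{r^2}4-Cr .
\end{equation}
If moreover $\inj_{(M,g)}\geq i_0>0$, then on $\{r\geq2\}$ we also have
\begin{equation}\label{upper}
-\ln v^2\leq\frac{r^2}4+(m-1)\sqrt K\,r\ln r+Cr .
\end{equation}
\end{theorem}

In particular, the extremal constructed in \cite{RV} always satisfies $v=\exp\left(-r^2/8+O(r\ln r)\right)$. When $K=0$, it obeys the same estimate as the potential of a shrinking soliton.

\begin{remark}
\textbf{(a)} Both inequalities are optimal. The Gaussians on $\mathbb R^m$, centered away from the reference point, show that the linear terms are needed. On the hyperbolic space of curvature $-K$, equality holds in \eqref{upper} up to $O(r)$. The coefficient $(m-1)\sqrt K$ cannot be lowered even among manifolds with $\lambda<\lambda_\infty$. See Section \ref{Hyp}.

\textbf{(b)} The two-sided estimate becomes false if either condition in \eqref{RVhyp} is dropped. It also becomes false if the second one is replaced by volume non-collapsing. See Section \ref{Cones}.

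\textbf{(c)} The injectivity radius enters only through Lemma \ref{green}. Hence \eqref{upper} also holds if the conjugate radius is bounded from below, or if $R$ is bounded from above.
\end{remark}

In \cite{Z,RV} the decay \eqref{old} comes from a distance-like function with bounded Hessian, and this is where an upper curvature bound is used. We observe instead that the measure $v^2d\vol$ satisfies a Log Sobolev inequality with no curvature term. Herbst's argument and a mean value inequality then give \eqref{lower}.

The main difficulty is \eqref{upper}. The scalar curvature acts as an absorbing potential in the equation for $v$, and \eqref{RVhyp} gives no upper bound for it. So radial barriers cannot be used directly, and neither can gradient estimates. We add to a radial barrier a corrector which absorbs $R$. At distance $D$ the corrector solves a linear equation with a drift of size $D$. The divergence of this drift is at most $CD$, and therefore the drift is harmless in $L^p$ for $p$ of order $D$. Starting Moser's iteration at such an exponent shows that the corrector is $O(\sqrt D)$. This is small enough to preserve both sharp coefficients.

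It is natural to ask what remains true under the weaker assumption
\begin{equation}\label{nc}
\Ric\geq-(m-1)K,\qquad \vol B_1(x)\geq\nu_0>0\quad\text{for all }x\in M .
\end{equation}
Here $v$ can be arbitrarily small near almost conical points. Nevertheless, the Gaussian law still holds for its mass.

\begin{theorem}\label{avg}
Let $(M^m,g)$ and $v$ be as in the first part of Theorem \ref{main}, and assume \eqref{nc}. For every $\e>0$ there is a constant $C$ such that, whenever $r(x)\geq2$,
\[
\frac{r(x)^2}4-Cr(x)\leq-\ln\int_{B_1(x)}v^2\leq\frac{r(x)^2}4+Cr(x)^{1+\e}.
\]
\end{theorem}

Hyperbolic space shows that one cannot take $\e=0$. We do not know whether $r^{1+\e}$ can be replaced by $r\ln r$. Without non-collapsing even the leading term is lost; see Section \ref{Collapsed}. Theorem \ref{avg} depends on the following substitute for a scale-invariant $L^1$ bound on the scalar curvature, which may be useful elsewhere.

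\begin{proposition}\label{cutoff}
Let $(M^m,g)$ be complete and satisfy \eqref{nc}, and let $\e\in(0,\frac12)$. There is $C=C(m,K,\nu_0,\e)$ with the following property. For all $\rho,\theta\in(0,1]$ there exist locally Lipschitz functions $\chi,\xi:M\to[0,1]$ such that $\chi=1$ on $\{\xi>0\}$ and, for every $x\in M$,
\[
\rho^2\fint_{B_\rho(x)}\left(|\nabla\chi|^2+|R|\chi^2\right)\leq C\theta^{-\e},\qquad
\fint_{B_\rho(x)}\left(1-\xi+\rho|\nabla\xi|\right)\leq C\theta^{1-\e}.
\]
\end{proposition}

Sections \ref{Def} and \ref{Prel} contain the notation and three preliminary lemmas. The two parts of Theorem \ref{main} are proved in Sections \ref{First} and \ref{Second}. We construct the cut-off functions in Section \ref{Cut} and use them to prove Theorem \ref{avg} in Section \ref{Avg}. The examples are collected in Section \ref{Sharp}.

\section{Basic definitions and notation}\label{Def}

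Throughout, $(M^m,g)$ is connected, complete and non-compact, and $m\geq3$. We fix $o\in M$ and put $r=d(o,\cdot)$. Integrals are Riemannian unless a measure is displayed, and $\fint$ denotes the mean value. Positive constants $c,C$ may change from line to line. They may depend on $(M,g)$, $o$ and $v$, but not on the point or the radius under consideration.

The \textbf{best Log Sobolev constant} of $\Omega\subset M$ is
\[
\lambda(\Omega)=\inf\left\{\LL(u):\ u\in C_c^\infty(\Omega),\ \|u\|_{L^2}=1\right\}.
\]
We set $\lambda=\lambda(M)$ and $\lambda_\infty=\lim_{s\to\infty}\lambda(M\setminus B_s(o))$. By homogeneity, every Lipschitz function $u$ with compact support in $\Omega$ satisfies
\begin{equation}\label{LSI}
\LL(u)\geq\lambda(\Omega)\|u\|_{L^2}^2-\|u\|_{L^2}^2\ln\|u\|_{L^2}^2 .
\end{equation}
Suppose $\lambda>-\infty$. An \textbf{extremal} is a function $v\in W^{1,2}(M)$ of unit $L^2$ norm for which the terms of $\LL(v)$ are integrable and $\LL(v)=\lambda$. By regularity theory and the strong maximum principle, as in \cite{Ro}, an extremal is up to sign a smooth positive solution of the \textbf{Euler--Lagrange equation}
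\begin{equation}\label{EL}
4\Delta v-Rv+2v\ln v+\lambda v=0 .
\end{equation}
In terms of $f=-\ln v^2$ this reads
\begin{equation}\label{ELf}
|\nabla f|^2-2\Delta f=R+f-\lambda .
\end{equation}

Until the end of Section \ref{Avg} we assume $\Ric\geq-(m-1)K$, and we write
\[
h=(m-1)\sqrt K,\qquad H(t)=h+\frac{m-1}t,\qquad W=R+m(m-1)K+|\lambda|+1\geq1 .
\]
The Laplacian and volume comparison theorems give
\begin{equation}\label{comp}
\Delta r\leq H(r)\ \text{ weakly on }M\setminus\{o\},\qquad \vol B_1(x)\geq e^{-C(1+r(x))}.
\end{equation}
We shall also use the local Sobolev inequality of L. Saloff-Coste, \cite[Theorem 3.1]{SC}. With $q=m/(m-2)$, it states that for $s\geq1$ and $u\in W_0^{1,2}(B_s(x))$
\begin{equation}\label{sob}
\left(\fint_{B_s(x)}|u|^{2q}\right)^{1/q}\leq e^{C(m,K)s}\fint_{B_s(x)}\left(|\nabla u|^2+u^2\right).
\end{equation}

\section{Some preliminary results}\label{Prel}

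\begin{lemma}\label{ground}
Let $v$ be a positive $L^2$ solution of \eqref{EL} and let $d\mu=v^2d\vol$. Every bounded Lipschitz function $\varphi$ satisfies
\begin{equation}\label{muLSI}
\int\varphi^2\ln\varphi^2\,d\mu-\left(\int\varphi^2d\mu\right)\ln\int\varphi^2d\mu\leq4\int|\nabla\varphi|^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ has compact support, multiplying \eqref{EL} by $\varphi^2v$ and integrating gives
\begin{equation}\label{ident}
\LL(\varphi v)=\int\left(\lambda\varphi^2+4|\nabla\varphi|^2-\varphi^2\ln\varphi^2\right)d\mu .
\end{equation}
Now apply \eqref{LSI}. The general case follows by cutting off, since $M$ is complete and $\mu$ is finite.
\end{proof}

The next lemma replaces $f$ by a function bounded from above, so that no a priori growth estimate will be needed.

\begin{lemma}\label{trunc}
Let $v$ be a positive solution of \eqref{EL}, let $\sigma>0$ and put $F=-2\ln(v+\sigma)$. Then
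\[
|\nabla F|^2-2\Delta F\leq W+F_+ .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=v/(v+\sigma)\in(0,1)$, so that $f=F-2\ln\vartheta$. The left-hand side equals
\[
\frac{4\Delta v}{v+\sigma}=\vartheta(R-\lambda)+\vartheta F-2\vartheta\ln\vartheta\leq(W-1)+F_++1.\qedhere
\]
\end{proof}

The last lemma is a weighted form of the classical argument of averaging the second variation over the geodesic flow; see L. W. Green, \cite{Gr}.

\begin{lemma}\label{green}
If $\inj_{(M,g)}\geq i_0>0$, there is a constant $A$ such that
\begin{equation}\label{form}
\int W\phi\leq A\int\left(\phi+|\nabla\phi|\right)
\end{equation}
for every compactly supported $0\leq\phi\in W^{1,1}(M)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth. Let $\ell=i_0/2$ and $I=[-\ell/2,\ell/2]$. A unit speed geodesic $\gamma:[-\ell,\ell]\to M$ has non-negative index form, so
\[
\int_{-\ell}^\ell\left(1-|s|/\ell\right)^2\Ric(\dot\gamma,\dot\gamma)\,ds\leq2(m-1)/\ell .
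\]
Hence the non-negative function $k=\Ric(\dot\gamma,\dot\gamma)+(m-1)K$ satisfies $\int_Ik\,ds\leq C$. It follows that
\[
\int_Ik\,\phi(\gamma)\,ds\leq C\max_I\phi(\gamma)\leq C\int_I\left(\phi+|\nabla\phi|\right)(\gamma)\,ds .
\]
Integrate over $\dot\gamma(0)$ in the unit tangent bundle. The Liouville measure is invariant under the geodesic flow, and the mean of $\Ric$ over each unit sphere is $R/m$. Thus $\int(R+m(m-1)K)\phi\leq C\int(\phi+|\nabla\phi|)$, which gives \eqref{form}.
\end{proof}

\section{Proof of Theorem \ref{main}: first part}\label{First}

\textsc{Step 1.} We estimate the tail of $\mu$ by Herbst's argument, in the form suited to defective inequalities; compare \cite{AMS}. Fix $N>0$ and let $Z(s)=\int e^{s\min\{r,N\}}d\mu$. Choosing $\varphi^2=e^{s\min\{r,N\}}$ in \eqref{muLSI} gives $sZ'-Z\ln Z\leq s^2Z$, that is, $(s^{-1}\ln Z)'\leq1$. Therefore
\[
Z(s)\leq Z(1)^se^{s(s-1)}\qquad\text{for }s\geq1 .
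\]
Take $r_1$ with $\mu(\{r>r_1\})\leq(2e)^{-2}$. By the Cauchy--Schwarz inequality,
\[
Z(1)\leq e^{r_1}\mu(M)+(2e)^{-1}Z(2)^{1/2}\leq e^{r_1}\mu(M)+\tfrac12Z(1).
\]
So $Z(1)$ is bounded independently of $N$, and $\int e^{sr}d\mu\leq e^{s^2+Cs}$ for $s\geq1$. Taking $s=r(x)/2$ we obtain
\begin{equation}\label{tail}
\int_{B_1(x)}v^2\leq e^{-r(x)^2/4+Cr(x)}\qquad\text{for }r(x)\geq2 .
\end{equation}

\textsc{Step 2.} By \eqref{EL} we have $-\Delta v\leq Vv$ with $V=C+\frac12(\ln v)_+$. If $\fint_{B_1(x)}v^2\leq\Lambda$, then $\fint_{B_1(x)}V^m\leq C(1+\Lambda)$. Since $m>m/2$, Moser's local boundedness theorem, based on \eqref{sob} with $s=1$, then gives
\begin{equation}\label{mean}
v(x)^2\leq C(\Lambda)\fint_{B_1(x)}v^2 .
\end{equation}
By \eqref{comp} and \eqref{tail}, $\fint_{B_1(x)}v^2\leq e^{-r(x)^2/4+Cr(x)}$. In particular a single $\Lambda$ works for all $x$, and \eqref{lower} follows. \qed

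\begin{remark}\label{isextr}
A positive solution of \eqref{EL} with $\|v\|_{L^2}\leq1$ is an extremal. Indeed, $\varphi=1$ in \eqref{muLSI} gives $\|v\|_{L^2}=1$. By \eqref{lower} and volume comparison, $v^2\ln v^2\in L^1$. Now let $\varphi\to1$ in \eqref{ident}. Since $R$ is bounded from below, $|\nabla v|^2$ and $Rv^2$ are integrable, and $\LL(v)=\lambda$.
\end{remark}

\section{Proof of Theorem \ref{main}: second part}\label{Second}

In this section we assume $\inj_{(M,g)}\geq i_0>0$. Let
\[
\Phi(t)=\tfrac14t^2+ht\ln t+t-t^{3/4}.
\]
Since $\Phi'=\frac t2+h\ln t+h+1-\frac34t^{-1/4}$, we have
$(\Phi')^2-2H\Phi'-2\Phi''-\Phi=\frac14t^{3/4}+O(\ln^2t)$.
Hence there is $r_0\geq2$ such that, for $t\geq r_0$,
\begin{equation}\label{barrier}
\Phi\geq0,\qquad 2(\Phi'-H)\geq t,\qquad(\Phi')^2-2H\Phi'-2\Phi''\geq\Phi+\tfrac15t^{3/4}.
\end{equation}
Functions of one variable are regarded as functions on $M$ by composing with $r$. For $D\geq2r_0$ consider the annulus $\Omega_D=\{D/2<r<2D\}$ and the operator
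\[
\cA u=-2\Delta u+2\langle\nabla\Phi,\nabla u\rangle .
\]
Its drift is bounded and measurable on $\Omega_D$, so the weak maximum principle and the existence theory of \cite[Chapter 8]{GT} apply. Let $\psi\in W_0^{1,2}(\Omega_D)$ solve
\begin{equation}\label{corr}
\cA\psi+\psi=W .
\end{equation}
Then $\psi$ is non-negative, bounded, and continuous in $\Omega_D$.

\begin{lemma}\label{corrector}
We have $\psi\leq C\sqrt D$, with $C$ independent of $D$.
\end{lemma}

\begin{proof}
By \eqref{comp} there is $C_1\geq1$ such that $\Delta\Phi\leq C_1D$ weakly on $\Omega_D$. Let $p\geq p_0:=4C_1D$. Testing \eqref{corr} with $\psi^{p-1}$ and using \eqref{form} gives
\[
2(p-1)\int\psi^{p-2}|\nabla\psi|^2+\frac2p\int\langle\nabla\Phi,\nabla\psi^p\rangle+\int\psi^p
\leq A\int\psi^{p-1}+A(p-1)\int\psi^{p-2}|\nabla\psi| .
\]
The drift term is at least $-\frac{2C_1D}p\int\psi^p\geq-\frac12\int\psi^p$. On the right we use $A\psi\leq\frac14\psi^2+A^2$ and $A|\nabla\psi|\leq|\nabla\psi|^2+\frac14A^2$. We arrive at
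\begin{equation}\label{energy}
(p-1)\int\psi^{p-2}|\nabla\psi|^2+\frac14\int\psi^p\leq A^2p\int\psi^{p-2}.
\end{equation}
Extend $\psi$ by zero, and let $\|\cdot\|_p$ refer to the normalized volume of $B_{2D}(o)$. By \eqref{energy} and H\"older's inequality,
\[
\|\psi\|_{p_0}\leq2A\sqrt{p_0}\leq C\sqrt D .
\]
Next apply \eqref{sob} to $\psi^{p/2}$. Together with \eqref{energy}, this yields $\|\psi\|_{qp}^p\leq e^{CD}p^2\|\psi\|_p^{p-2}$. Thus $N_p=\max\{1,\|\psi\|_p\}$ satisfies $N_{qp}\leq(e^{CD}p^2)^{1/p}N_p$. Iterating along $p_j=q^jp_0$, we find
\[
\sup\psi\leq N_{p_0}\exp\sum_{j\geq0}\frac{CD+2\ln p_j}{p_j}.
\]
Because $p_0=4C_1D$, the sum is bounded independently of $D$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Fix $\sigma>0$ and let $F$ be as in Lemma \ref{trunc}. Since $F$ is bounded from above, the supremum
\[
\kappa=\sup_{\{r\geq r_0\}}\frac{F-\Phi}r
\]
is attained at some point $x$. Put $D=r(x)$. We claim that if $\kappa\geq0$, then $D\leq D_0$ for a constant $D_0$ independent of $\sigma$.

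Suppose that $\kappa\geq0$ and that $D$ is large. Fix $\zeta\in C_c^\infty((\frac12,2),[0,1])$ with $\zeta(1)=1$, and define
\[
\Theta(t)=\Phi(t)+\kappa t-D^{2/3}\zeta(t/D).
\]
This function is increasing on $[D/2,2D]$. By \eqref{comp} and \eqref{barrier}, we have weakly on $\Omega_D$
\[
\cA\Theta\geq2(\Phi'-H)\Theta'-2\Theta''\geq(\Phi')^2+\Phi+\kappa r+\tfrac15r^{3/4}-CD^{2/3},
\]
where $C$ does not depend on $\kappa$. The definition of $\kappa$ gives $F_+\leq\Phi+\kappa r$ on $\Omega_D$. So by Lemma \ref{trunc}
\[
\cA F\leq-2\Delta F+|\nabla F|^2+(\Phi')^2\leq W+\Phi+\kappa r+(\Phi')^2 .
\]
Finally, $\cA\psi\geq W-C\sqrt D$ by Lemma \ref{corrector}. Therefore $u=F-\Theta-\psi$ satisfies
\[
\cA u\leq-\tfrac15(D/2)^{3/4}+CD^{2/3}+C\sqrt D\leq0\qquad\text{in }\Omega_D .
\]
Near $\partial\Omega_D$ we have $\zeta(r/D)=0$, and hence $u\leq0$. The weak maximum principle gives $u\leq0$ in $\Omega_D$. On the other hand,
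\[
u(x)=D^{2/3}-\psi(x)\geq D^{2/3}-C\sqrt D>0 .
\]
This contradiction proves the claim.

Since $F\leq f$, the claim implies $\kappa\leq C_0:=\max_{\{r\leq D_0\}}f_+$ for every $\sigma$. Letting $\sigma\to0$ we obtain $f\leq\Phi+C_0r$ on $\{r\geq r_0\}$. This proves \eqref{upper}, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Cut-off functions on non-collapsed manifolds}\label{Cut}

Here we prove Proposition \ref{cutoff}. Bochner's formula controls the integral of $R$ wherever $m$ harmonic functions have uniformly independent gradients. Where they degenerate, we start again at a smaller scale. Iterations of this kind are familiar in the structure theory of Ricci limit spaces; see e.g. \cite{BMS}.

In this section constants depend only on $m,K,\nu_0,\e$, and we put $\beta=m-2+\e$. By \eqref{nc}, balls of radius $s\leq10$ have volume comparable to $s^m$. Let $\omega_m$ be the volume of the Euclidean unit ball. Given $\delta\in(0,\frac1{10})$, we call $B_s(x)$ \textbf{good} if $s\leq\delta^2$ and
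\[
\vol B_t(y)\geq(1-\delta)\omega_mt^m\qquad\text{for all }y\in B_{s/\delta}(x),\ 0<t\leq s/\delta .
\]
We use two known facts.

\medskip
\noindent\textbf{Splitting maps} (\cite{CC1,Co}). Given $\eta>0$, the following holds if $\delta$ is small enough. Rescale a good ball to have radius one. Then $\Ric\geq-g$, and there are harmonic functions $b_1,\dots,b_m$ on $B_4(x)$ with $|\nabla b_i|\leq C(m)$ and
\begin{equation}\label{split}
\int_{B_4(x)}\Big(\sum_{i,j}|\langle\nabla b_i,\nabla b_j\rangle-\delta_{ij}|^2+\sum_i|\Hess\, b_i|^2\Big)\leq\eta .
\end{equation}
There is also a cut-off function, equal to $1$ on $B_2(x)$ and supported in $B_4(x)$, whose Laplacian is bounded by $C(m)$.

\medskip
\noindent\textbf{Quantitative stratification} (\cite{ChN}). For fixed $\delta$, and for all $p\in M$, $\rho\leq1$ and $s>0$,
\begin{equation}\label{strat}
\vol\{x\in B_{2\rho}(p):\ B_s(x)\text{ is not good}\}\leq C(\delta)\,(s/\rho)^{2-\e/2}\rho^m .
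\end{equation}
Let us explain how this is read off from \cite{ChN}. After scaling to $\rho=1$, the volume estimate for the $(m-2)$-nd quantitative stratum says the following. For $\eta,\tau\in(0,1)$, every $x$ outside a set of volume $C(\eta)\tau^{2-\eta}$ has a radius $t\in[\tau,1]$ such that $B_t(x)$ is $\eta t$-close, in the Gromov--Hausdorff sense, to the ball about the vertex of a cone $\mathbb R^{m-1}\times C(Z)$. The only such cone arising in a non-collapsed limit is $\mathbb R^m$, by \cite{CC2}. So for small $\eta$, volume convergence \cite{Co} and the Bishop--Gromov theorem show that $B_{c(\delta)\tau}(x)$ is good. This gives \eqref{strat}.

\begin{lemma}\label{step}
There is $\delta=\delta(m,K,\e)$ such that every good ball $B=B_s(x)$ carries a Lipschitz function $\chi_B:M\to[0,1]$, supported in $\overline{B_{2s}(x)}$, with these properties.
\begin{itemize}
\item[(i)] $\int(|\nabla\chi_B|^2+|R|\chi_B^2)\leq Cs^{m-2}$.
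\item[(ii)] The set $B\cap\{\chi_B<1\}$ is covered by finitely many good balls $B_{s_i}(x_i)$, with $x_i\in\overline B$ and $\sum_is_i^\beta\leq(s/2)^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $s=1$. Let $w$ be the Hilbert--Schmidt norm of the matrix $(\langle\nabla b_i,\nabla b_j\rangle-\delta_{ij})$. By \eqref{split},
\[
\int_{B_4(x)}(w^2+|\nabla w|^2)\leq C(m)\eta .
\]
Integrating Bochner's formula against the cut-off function gives
\[
\int_{B_2(x)}\sum_i(\Ric+g)(\nabla b_i,\nabla b_i)\leq C .
\]
Where $w\leq\frac12$ we have $\sum_idb_i\otimes db_i\geq\frac12g$. Since $\Ric+g\geq0$, the last integrand is non-negative, and at such points it is at least $\frac12(R+m)$. Hence $\int_{B_2(x)\cap\{w\leq1/2\}}|R|\leq C$, and (i) holds for
\[
\chi_B=\min\{1,(2-d(x,\cdot))_+\}\cdot\min\{1,(2-4w)_+\}.
\]

The set $B\cap\{\chi_B<1\}$ lies in the compact set $S=\overline B\cap\{w\geq\frac14\}$. Suppose that $y\in\overline B$ satisfies $\int_{B_t(y)}|\nabla w|^2\leq\sqrt\eta\,t^\beta$ for all $t\leq1$. The Poincar\'e inequality on the balls $B_{2^{-j}}(y)$ then gives
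\[
w(y)\leq C(m)\Big(\sqrt\eta+\eta^{1/4}\sum_{j\geq0}2^{-j\e/2}\Big)<\frac14,
\]
if $\eta$ is small in terms of $m$ and $\e$. So every $y\in S$ has a radius $t\leq1$ with $\int_{B_t(y)}|\nabla w|^2>\sqrt\eta\,t^\beta$. By Vitali's lemma there are finitely many disjoint such balls whose triples $B_{s_i}(x_i)$ cover $S$. For small $\eta$ they satisfy
\[
\sum_is_i^\beta\leq3^\beta\eta^{-1/2}\int_{B_2(x)}|\nabla w|^2\leq C(m)\sqrt\eta\leq2^{-\beta}.
\]
In particular $s_i\leq\frac12$. Thus $B_{s_i/\delta}(x_i)\subset B_{1/\delta}(x)$, and the new balls are good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
Take $\delta$ from Lemma \ref{step} and fix $p\in M$.

\textsc{Step 1.} We cover $B_\rho(p)$ by finitely many good balls, centered in it, with radii $s_i\leq\rho$ and $\sum s_i^\beta\leq C\rho^\beta$.

Put $t_j=2^{-j}\rho$ for $j\geq0$. Let $S_j$ be the set of $x\in B_\rho(p)$ for which $j$ is the first index such that $B_{t_j}(x)$ is good. As $g$ is smooth, finitely many $S_j$ cover $B_\rho(p)$. Choose a maximal $t_j$-separated subset of $S_j$. If $j\geq1$ and $x\in S_j$, then $B_{4t_j}(y)$ is not good for any $y\in B_{t_j}(x)$. So by \eqref{strat} the chosen subset has at most $C2^{j(m-2+\e/2)}$ points, and this is clear for $j=0$ too. The balls of radius $t_j$ about these points form the required cover, because $\sum_j2^{j(m-2+\e/2)}t_j^\beta\leq C\rho^\beta$.

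\textsc{Step 2.} Call a ball \emph{large} if its radius is at least $\theta\rho$, and \emph{small} otherwise. Apply Lemma \ref{step} to each large ball of the cover, then to each large ball produced in this way, and so on. The radii are at least halved at each generation, so the process stops. The sum of the $\beta$-th powers of the radii drops by a factor $2^{-\beta}$ at each generation, so its total over all generations is at most $C\rho^\beta$. Consequently
\begin{equation}\label{sums}
\sum_{\rm large}s^{m-2}\leq C\theta^{-\e}\rho^{m-2},\qquad\sum_{\rm small}s^{m-1}\leq C\theta^{1-\e}\rho^{m-1}.
\end{equation}
The doubles of all these balls lie in $B_{6\rho}(p)$. Moreover, each point of $B_\rho(p)$ either lies in a small ball or satisfies $\chi_B=1$ for some large ball $B$.

\textsc{Step 3.} Carry this out for every $p$ in a maximal $\rho$-separated subset of $M$, and set
\[
\chi=\max_{B\ \rm large}\chi_B,\qquad
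1-\xi=\max_{B_s(y)\ \rm small}\min\{1,(2-d(y,\cdot)/s)_+\},
\]
where an empty maximum is $0$. Then $\chi=1$ on $\{\xi>0\}$. Only a bounded number of points $p$ contribute to a given ball of radius $\rho$. So the two estimates follow from Lemma \ref{step}(i) and \eqref{sums}.
\end{proof}

\section{Proof of Theorem \ref{avg}}\label{Avg}

The first inequality is \eqref{tail}. For the second one, we show that a regularized entropy of heat kernels relative to $\mu$ has a Lipschitz square root, with an almost optimal constant. The idea of treating the square root of a relative entropy as a distance is borrowed from F. Otto and C. Villani, \cite{OV}.

Let $p_t(z,y)$ be the heat kernel and $P_t$ the heat semigroup. Under \eqref{nc}, the estimates of \cite{LY,Ko} give, for $t\leq1$ and $d=d(z,y)$,
\begin{equation}\label{gauss}
ct^{-m/2}e^{-Cd^2/t}\leq p_t\leq Ct^{-m/2}e^{-cd^2/t},\qquad|\nabla\ln p_t|^2\leq C\left(\frac1t+\frac{d^2}{t^2}\right).
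\end{equation}
By volume comparison, $p=p_t(z,\cdot)$ therefore satisfies
\begin{equation}\label{heat}
\int|\nabla\ln p|^2p\leq\frac Ct,\quad\Big|\int p\ln p+\frac m2\ln t\Big|\leq C,\quad\int d^2p\leq C,\quad\int_{M\setminus B_1(z)}p\leq Ce^{-c/t},
\end{equation}
and for every function $w$
\begin{equation}\label{local}
P_t|w|\leq C\sup_{y\in M}\fint_{B_{\sqrt t}(y)}|w| .
\end{equation}
We also use the gradient estimate $|\nabla P_tw|\leq e^{(m-1)Kt}P_t|\nabla w|$; see \cite{BGL}.

Fix $\e\in(0,\frac1{10})$ and a point $x$ with $D=r(x)$ large. By \eqref{lower}, $v$ is bounded. Put
\[
G=-2\ln\big(v+e^{-D^2}\big)+2\ln(1+\sup v).
\]
Then $0\leq G\leq CD^2$ and $G\leq f+C$. Lemma \ref{trunc} gives $|\nabla G|^2-2\Delta G\leq W+G$. Multiplying by $\varphi^2$ and integrating, we get
\begin{equation}\label{cacc}
\int|\varphi\nabla G+2\nabla\varphi|^2\leq\int\left((G+W)\varphi^2+4|\nabla\varphi|^2\right)
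\end{equation}
for compactly supported Lipschitz $\varphi$. By cutting off and using Fatou's lemma, this extends to every locally Lipschitz $\varphi$ for which the right-hand side is finite.

\medskip
\textsc{Step 1: a Lipschitz estimate.} Let $2\leq L\leq D$ and $t=1/L$. Take $\chi,\xi$ from Proposition \ref{cutoff} with $\rho=\sqrt t$ and $\theta=D^{-8}$. By \eqref{local},
\begin{equation}\label{smallerr}
P_t\left(|\nabla\chi|^2+W\chi^2\right)\leq CLD^{8\e},\qquad P_t(1-\xi)\leq CD^{-4},\qquad P_t|\nabla\xi|\leq CD^{-7/2}.
\end{equation}
Define
\[
E(z)=\int\left(\xi G+\ln p\right)p,\qquad p=p_t(z,\cdot).
\]
By \eqref{heat} and \eqref{smallerr} we have $0\leq P_tG\leq E+C$. Choose $\varphi=\chi\sqrt p$ in \eqref{cacc}. Since $\chi=1$ on the open set $\{\xi>0\}$, we obtain
\begin{equation}\label{fisher}
\int_{\{\xi>0\}}|\nabla(G+\ln p)|^2p\leq E(z)+A_L,\qquad A_L:=C_2LD^{8\e}.
\end{equation}
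We take $C_2$ so large that $E+A_L\geq L$ and $A_L\geq L$.

The bounds \eqref{gauss} allow differentiation of $E$ under the integral sign, and $\int\nabla_zp=0$. Hence $\nabla E(z)=\nabla P_tw(z)$, where $w=\xi G+\ln p_t(z,\cdot)$ is regarded as a fixed function. It has at most quadratic growth, so the gradient estimate applies to it after cutting off. Now
\[
\nabla w=\xi\nabla(G+\ln p)+(1-\xi)\nabla\ln p+G\nabla\xi .
\]
By the Cauchy--Schwarz inequality, \eqref{heat}, \eqref{smallerr} and \eqref{fisher},
\[
|\nabla E|\leq e^{(m-1)K/L}\left(\sqrt{E+A_L}+C/D\right).
\]
Thus $U_L:=2\sqrt{E+A_L}$ satisfies
\begin{equation}\label{lip}
|\nabla U_L|\leq1+C/L\qquad\text{on }M .
\end{equation}

\textsc{Step 2: changing the scale.} By \eqref{heat} and \eqref{smallerr},
\[
\tfrac14P_{1-t}(U_L^2)=P_1G+A_L+O(\ln L).
\]
Minkowski's inequality, \eqref{lip} and \eqref{heat} give $|(P_{1-t}U_L^2)^{1/2}-U_L|\leq C$. Since $A_L\geq L$, we conclude that
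\[
\left|U_L-2\sqrt{P_1G+A_L}\right|\leq C .
\]
The function $P_1G$ does not depend on $L$, and $A_{2L}=2A_L$. So for $2L\leq D$
\begin{equation}\label{scale}
U_{2L}\leq\sqrt{(U_L+C)^2+4A_L}+C .
\end{equation}

\textsc{Step 3: iteration.} Let $L_j=2^{-j}D$ for $0\leq j\leq J$, where $J$ is the last index with $L_J\geq D^\e$. Let $x_j$ be the point at distance $L_j$ from $o$ on a minimizing geodesic from $o$ to $x$. Put $a_j=(U_{L_j}(x_j)-L_j)_+$. By \eqref{lip} and \eqref{scale},
\[
U_{L_j}(x_j)\leq L_{j+1}+C+\sqrt{(L_{j+1}+a_{j+1}+C)^2+4A_{L_{j+1}}}\leq L_j+a_{j+1}+C+\frac{2A_{L_{j+1}}}{L_{j+1}} .
\]
Hence $a_j\leq a_{j+1}+CD^{8\e}$.

For $L=L_J$, \eqref{heat} gives
\[
E(o)\leq\sup_{B_1(o)}G+CD^2e^{-cL_J}+C\ln L_J\leq C\ln D .
\]
So $U_{L_J}(o)\leq CD^{5\e}$, and $a_J\leq CD^{5\e}$ by \eqref{lip}. As $J\leq C\ln D$, it follows that $a_0\leq CD^{9\e}$. Since $P_{1/D}G\leq\frac14U_D^2+C$, we have proved that
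\[
P_{1/D}G(x)\leq\tfrac14D^2+CD^{1+9\e}.
\]

The kernel $p=p_{1/D}(x,\cdot)$ has mass at least $1-Ce^{-cD}$ in $B_1(x)$, and $G\geq0$. Jensen's inequality on this ball therefore gives
\[
e^{-D^2/4-CD^{1+9\e}}\leq\int_{B_1(x)}e^{-G}p\leq CD^{m/2}\int_{B_1(x)}v^2+2e^{-2D^2}.
\]
The last term is negligible for large $D$. Since $\e$ is arbitrary, Theorem \ref{avg} follows. \qed

\section{Sharpness of the estimates and of the assumptions}\label{Sharp}

\subsection{The logarithmic term}\label{Hyp}

\begin{proposition}\label{CH}
Let $M$ be simply connected with sectional curvature in $[-K,-K']$, where $K'>0$, and put $k=(m-1)\sqrt{K'}$. Every positive $L^2$ solution of \eqref{EL} satisfies
\[
f\geq\tfrac14r^2+kr\ln r-Cr\qquad\text{on }\{r\geq2\}.
\]
\end{proposition}

\begin{proof}
Away from $o$ the function $r$ is smooth and $\Delta r\geq k$. Let $b=2+\lambda-\inf R$. By \eqref{lower} there is $r_1>0$ with $f>b$ on $\{r\geq r_1\}$. For $N>k^2$ let $\Psi_N:\mathbb R\to[0,N]$ be the continuous function which vanishes on $(-\infty,0]$ and solves
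\[
\Psi_N'=\min\big\{k+\sqrt{\Psi_N},\ \sqrt{N-\Psi_N}\big\}\qquad\text{on }(0,\infty).
\]
It is $C^1$ on $(0,\infty)$, and $\Psi_N(t)+t^2/4$ is convex.

We claim that $f>b+\Psi_N(r-s)$ on $\{r\geq r_1\}$ for all $s\geq r_1$. This holds for large $s$, because $\{f\leq b+N\}$ is compact. If the claim fails, then at the largest $s$ for which it fails we have $f\geq b+\Psi_N(r-s)$, with equality at some point $y$. Here $t=r(y)-s>0$, since $f(y)>b$. Put $\alpha=\Psi_N'(t)$. The smooth function
\[
b+\Psi_N(t)+\alpha\,(r-r(y))-\tfrac14(r-r(y))^2
\]
touches $f$ from below at $y$. So $|\nabla f|=\alpha$ and $\Delta f\geq k\alpha-\frac12$ there. By \eqref{ELf} and $0\leq\alpha\leq k+\sqrt{\Psi_N(t)}$,
\[
\Psi_N(t)+2\leq(R+f-\lambda)(y)\leq\alpha^2-2k\alpha+1\leq\Psi_N(t)+1 .
\]
This is absurd, and the claim follows.

Letting $N\to\infty$ gives $f\geq b+\Psi(r-r_1)$, where $\Psi'=k+\sqrt\Psi$ and $\Psi(0)=0$. Integration gives
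\[
\sqrt{\Psi(t)}=\frac t2+k\ln\Big(1+\frac{\sqrt{\Psi(t)}}k\Big)\geq\frac t2+k\ln\Big(1+\frac t{2k}\Big),
\]
and the proposition follows by squaring.
\end{proof}

The hyperbolic space $\mathbb H^m$ of curvature $-K$ has an extremal. Indeed, the Dirichlet minimizers $v_j$ on $B_j(o)$ given by \cite{Ro} may be taken radial and non-increasing, by symmetrization. At $o$ their equation gives $\ln v_j^2(o)\geq R-\lambda(B_j(o))$. They are locally uniformly bounded by \eqref{mean}. So a subsequence converges to a positive solution of \eqref{EL} with $\|v\|_{L^2}\leq1$, which is an extremal by Remark \ref{isextr}. Theorem \ref{main} and Proposition \ref{CH} show that
\[
-\ln v^2=\tfrac14r^2+(m-1)\sqrt K\,r\ln r+O(r).
\]

Now vary the metric by a compactly supported tensor $\dot g$, keeping the measure $v^2d\vol$ fixed. By \cite{P}, the first variation of $\LL$ is $-\int\langle\dot g,\Ric+\Hess f-\frac12g\rangle v^2$. It is negative for some $\dot g$, because $\mathbb H^m$ is not a shrinking soliton. Hence there are arbitrarily small compactly supported perturbations with $\lambda<\lambda(\mathbb H^m)=\lambda_\infty$. They have extremals by \cite{RV}, and Proposition \ref{CH} applies to them with pinching as close to $1$ as we like. So the coefficient in \eqref{upper} is optimal also when $\lambda<\lambda_\infty$.

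\subsection{Almost conical points}\label{Cones}

Fix $\eta\neq0$ with $|\eta|$ small. In $\mathbb R^m$ let $x_j=(5j,0,\dots,0)$ and $\e_j=e^{-j^3}$, for $j\geq1$. On the ball $\{s=|x-x_j|<2\}$ replace the flat metric by $ds^2+a(s)^2g_{\mathbb S^{m-1}}$, where $a=a_j$ is smooth and chosen as follows:
\begin{itemize}
\item $a(s)=s$ near $s=0$ and near $s=2$, and $\|a-s\|_{C^2([1,2])}\leq C|\eta|$;
\item on $[0,1]$ the function $a'$ is monotone and $|a''|\leq C|\eta|/s$, and $a'=1+\eta$ on $[\e_j,1]$.
\end{itemize}
The sectional curvatures lie between $-a''/a$ and $(1-a'^2)/a^2$. They are $O(|\eta|s^{-2})$. On $\{s\leq1\}$ they are non-negative if $\eta<0$ and non-positive if $\eta>0$. Moreover $|R|\geq cs^{-2}$ on $\{\e_j\leq s\leq1\}$.

The metric is bi-Lipschitz to the Euclidean one. For small $|\eta|$, Hardy's inequality gives $\int|R|u^2\leq\int|\nabla u|^2+C\int u^2$. By the Sobolev and Jensen inequalities, $\LL(u)\geq\int|\nabla u|^2-C$ when $\|u\|_{L^2}=1$. We further change the metric near the origin so that it contains the product of a flat unit $(m-1)$-ball with a circle of length $\ell$. This keeps the above inequalities, with other constants $C$, and does not affect $\lambda_\infty$. A test function which is constant along the circle gives $\lambda\leq C+\ln\ell$, with $C=C(m)$. So $\lambda<\lambda_\infty$ for small $\ell$.

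The resulting manifold has an extremal. To see this, take $\varphi_1^2+\varphi_2^2=1$, with $\varphi_1$ supported in $B_{2T}(o)$, $\varphi_2$ supported outside $B_T(o)$, and $|\nabla\varphi_i|\leq C/T$. Let $u$ be compactly supported with $\|u\|_{L^2}=1$, and put $m_i=\int\varphi_i^2u^2$. Jensen's inequality gives $\sum_i\LL(\varphi_iu)\leq\LL(u)+CT^{-2}-\sum_im_i\ln m_i$. By \eqref{LSI},
\[
m_2\big(\lambda(M\setminus B_T(o))-\lambda\big)\leq\LL(u)-\lambda+CT^{-2}.
\]
So the Dirichlet minimizers on an exhaustion, which are bounded in $W^{1,2}$, lose no mass at infinity. A subsequence converges to a positive solution $v\in W^{1,2}$ of \eqref{EL} with unit norm. Letting $\varphi\to1$ in \eqref{ident} shows that $v$ is an extremal.

We now show that $|f|$ is not $O(r^2)$. A bar denotes the mean over the spheres about $x_j$.

\medskip
\textbf{The case $\eta<0$.} The manifold satisfies \eqref{nc}. By \eqref{lower}, for large $j$ we have $f\geq\lambda$ on $\{s\leq1\}$, so that
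\[
4(a^{m-1}\bar v')'\geq a^{m-1}R\,\bar v\geq0 .
\]
Hence $\bar v$ is non-decreasing, and $\bar v'(s)\geq c\,\bar v(s/2)/s$ on $[2\e_j,1]$. It follows that $\bar v(4s)\geq(1+c)\bar v(s)$ on $[\e_j,\frac14]$. Thus $v(x_j)\leq C\e_j^{c}$, that is, $f(x_j)\geq cj^3-C$. So \eqref{upper} fails under \eqref{nc}.

\medskip
\textbf{The case $\eta>0$.} The sectional curvature is bounded from above, and every loop contracts through loops of comparable length. Lifting such a contraction by the exponential map excludes very short geodesic loops. So the injectivity radius is bounded from below, by Klingenberg's lemma. Suppose that $|f|\leq Cj^2$ on $\{s\leq1\}$. Then \eqref{ELf} gives $2\Delta f\geq|R|-Cj^2$ there. Hence $\bar f'\geq-Cj^2$ on $[0,1]$, and $\bar f'\geq c/s-Cj^2$ on $[2\e_j,1]$. This gives $\bar f(1)-\bar f(0)\geq cj^3-Cj^2$, a contradiction for large $j$. So the lower Ricci bound cannot be dropped from Theorem \ref{main}.

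\subsection{Collapsing ends}\label{Collapsed}

Let $M=\mathbb R\times\mathbb S^{m-1}$ with $g=dt^2+(1+t^2)^{-2}g_{\mathbb S^{m-1}}$. The sectional curvature is bounded from below, and $R\sim ct^4$ as $|t|\to\infty$. The fibers are round spheres of radius at most one. By their Log Sobolev inequality (see \cite{BGL}), replacing $u$ by its root mean square on each fiber does not increase $\LL(u)$. Let $J(t)$ be the volume of the fiber. For $u=u(t)$ and $w=u\sqrt J$ we have
\[
\LL(u)=\int_{\mathbb R}\left(4w'^2+Vw^2-w^2\ln w^2\right)dt,\qquad V=R+\frac{4(\sqrt J)''}{\sqrt J}+\ln J\sim ct^4 .
\]
The direct method therefore gives an extremal $v=v(t)$. By \eqref{lower} it tends to zero at infinity, so $\Delta v\geq ct^4v$ for large $|t|$. Comparison with $e^{-c'|t|^3}$, for small $c'>0$, gives $v\leq Ce^{-c'|t|^3}$. Hence non-collapsing cannot be omitted from Theorem \ref{avg}.

\end{document}
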